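\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\QQ}{\mathbb{Q}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\FF}{\mathbb{F}}
\renewcommand*{\Pr}{\mathbb{P}}
\newcommand*{\Ex}{\mathbb{E}}

\title[The Expected Number of $p$-adic Roots: A Short Proof]{The Expected Number of $p$-adic Roots of a Random Polynomial: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shmueli's estimate for the expected number of roots in $\QQ_p$ of a random monic polynomial of degree $n$ with i.i.d.\ coefficients in $\ZZ_p$.
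The only equidistribution it requires is that of the value and the first derivative at a single point.
It also reduces the error term from $O(n^{-1/4+\varepsilon})$ to $O(n^{-1/2}\log^{3/2}n)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $\xi_0,\dots,\xi_{n-1}$ be independent random elements of a field $F$, and form the polynomial
\begin{equation}\label{eq:f}
f(X)=\xi_0+\xi_1X+\dots+\xi_{n-1}X^{n-1}+X^n.
\end{equation}
For $E\subseteq F$ we count the distinct roots of $f$ in $E$ by
\[
C_E(f)=\#\{x\in E: f(x)=0\}.
\]
How does $\Ex[C_F(f)]$ behave as $n$ grows, and how much does it depend on the law of the coefficients?

Over $\RR$, Kac \cite{Kac43} found that a polynomial with i.i.d.\ standard Gaussian coefficients has asymptotically $\frac{2}{\pi}\log n$ roots on average.
The same asymptotic was later established for random signs by Erd\H{o}s and Offord \cite{EO56}, and for a large class of centered laws by Ibragimov and Maslova \cite{IM71}.
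Over $\FF_p$, the expected number of roots is central to the work of Breuillard and Varj\'u \cite{BV19} on irreducibility, and He, Pham and Xu \cite{HPX22} proved universality for the factors of low degree.

Our subject is the field $\QQ_p$.
When the randomness comes from Haar measure there are exact formulas, see Evans \cite{Eva06}, Caruso \cite{Car22}, and Bhargava, Cremona, Fisher and Gajovi\'c \cite{BCFG22}.
General laws were treated by Shmueli \cite[Theorem~1]{Shm21}.
He showed that if the $\xi_i$ are i.i.d.\ in $\ZZ_p$ and non-constant modulo $p$, then the expected number of roots in $\ZZ_p^\times$ is $(p-1)/(p+1)+O(n^{-1/4+\varepsilon})$ for every $\varepsilon>0$.
In \cite{Shm22} he went on to higher moments and to coefficients that are not identically distributed, with the same error term for the mean.
Recently Shen \cite{She26a, She26b} proved, by means of resultants, that the joint statistics of unit roots in finite extensions of $\QQ_p$ converge to those of the Haar model.
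Shen's theorems recover the limit $(p-1)/(p+1)$, but are stated without a rate.

We prove Shmueli's theorem in the following stronger form.

\begin{thm}\label{thm:main}
Let $p$ be a prime and $0<\tau<1$.
Suppose that the coefficients $\xi_0,\dots,\xi_{n-1}$ in equation~\eqref{eq:f} are independent, lie in $\ZZ_p$, and satisfy
\begin{equation}\label{eq:balanced}
\Pr(\xi_i\equiv r \bmod p)\le 1-\tau\qquad\text{for all $i$ and $r$.}
\end{equation}
Then, with $f_0(X)=f(pX)$,
\[
\Ex[C_{\QQ_p}(f)]=\Ex[C_{\ZZ_p}(f_0)]+\frac{p-1}{p+1}+O\bigl(n^{-1/2}\log^{3/2}n\bigr)
\]
as $n\to\infty$, with an implied constant that depends on $p$ and $\tau$ alone.
\end{thm}

An i.i.d.\ sequence that is non-constant modulo $p$ satisfies condition~\eqref{eq:balanced} with $\tau=1-\max_r\Pr(\xi_0\equiv r\bmod p)$.
So Theorem~\ref{thm:main} contains \cite[Theorem~1]{Shm21}, including its error term.
We do not claim that the new exponent $1/2$ is optimal.

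The first term on the right is explicit when every coefficient is zero or a unit.
In that case $f=X^dg$ with $d\ge0$, $g\in\ZZ_p[X]$ and $g(0)$ a unit, so $f$ has no non-zero root in $p\ZZ_p$, and $\Ex[C_{\ZZ_p}(f_0)]=\Pr(\xi_0=0)$.
The examples of \cite[Corollary~2]{Shm21} therefore improve as follows.

\begin{cor}
Let the $\xi_i$ be independent and uniform on a set $A$.
Up to an error of $O(n^{-1/2}\log^{3/2}n)$, the expectation $\Ex[C_{\QQ_p}(f)]$ equals
\begin{enumerate}
\item $(p-1)/(p+1)$, if $A=\{-1,1\}$ and $p$ is odd;
\item $(3p-1)/(2p+2)$, if $A=\{0,1\}$;
\item $(p^2+1)/(p^2+p)$, if $A=\{0,\dots,p-1\}$.
\end{enumerate}
\end{cor}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
Because $f$ is monic, its roots in $\QQ_p$ lie in $\ZZ_p$.
Those in $p\ZZ_p$ correspond to the roots of $f_0$ in $\ZZ_p$, so
\begin{equation}\label{eq:split}
C_{\QQ_p}(f)=C_{\ZZ_p}(f_0)+C_{\ZZ_p^\times}(f),
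\end{equation}
and only the unit roots need to be counted.

We sort the unit roots $\alpha$ by the valuation $j$ of $f'(\alpha)$.
A class $x+p^{j+1}\ZZ_p$ contains at most one root of type $j$, and the pair $(f(x),f'(x))$ decides whether it contains one (Proposition~\ref{prop:count}).
For a fixed unit $x$, this pair is almost uniform modulo a power $q$ of $p$ that is nearly as large as $\sqrt n$ (Proposition~\ref{prop:pair}).
Linearity of expectation then gives the main term as a geometric series in $j$.
The same equidistribution shows that a root with $j$ too large for this computation exists with probability $O(1/q)$.
Such roots contribute little, since $f$ very rarely has more than a constant times $\log n$ roots (Proposition~\ref{prop:tail}).

Sorting roots by $j$ and using Fourier analysis are both ideas of \cite{Shm21}, where the former appears as the count of primitive Henselian roots.
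That proof, however, first shows that the whole polynomial $f(r+pX)$, for $p\nmid r$, equidistributes in a space of polynomials modulo $p^k$.
This takes a random walk in dimension $k\asymp\log n$, a weight estimate for vectors of binomial coefficients based on Lucas's theorem, and a transfer to an auxiliary random polynomial.
We avoid all three by taking expectations one point $x$ at a time and by bounding the total number of roots separately, modulo $p$.
The dimension drops to two, where the weight estimate is replaced by the identity~\eqref{eq:consecutive}.
The better exponent comes from equation~\eqref{eq:degenerate}: near a root at which $p^k$ divides $f'$, the values of $f$ are divisible by $p^{2k}$ and not only by $p^k$.

Sections~\ref{sec:p-adic}, \ref{sec:tail} and~\ref{sec:pair} prove the three propositions, independently of one another, and Section~\ref{sec:main} combines them.
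The only result we quote is the basic form of Hensel's lemma.

\section{Roots in the \texorpdfstring{$p$}{p}-adic integers}
\label{sec:p-adic}

We write $v$ for the $p$-adic valuation, with $v(0)=\infty$.
For $f\in\ZZ_p[X]$ and $x\in\ZZ_p$, the binomial theorem gives
\begin{equation}\label{eq:taylor}
f(x+Y)\in f(x)+f'(x)Y+Y^2\ZZ_p[Y].
\end{equation}
Hensel's lemma \cite[Theorem~2.1]{Con} states that for $h\in\ZZ_p[X]$, each simple root of $h\bmod p$ in $\FF_p$ is the reduction of exactly one root of $h$ in $\ZZ_p$.
From it we derive the classical Newton criterion together with its converse.

\begin{prop}\label{prop:count}
Let $f\in\ZZ_p[X]$, let $x\in\ZZ_p$ and let $j\ge0$ be an integer.
The number of roots $\alpha\in x+p^{j+1}\ZZ_p$ of $f$ with $v(f'(\alpha))=j$ is one if
\begin{equation}\label{eq:criterion}
v(f(x))\ge 2j+1\qquad\text{and}\qquad v(f'(x))=j,
\end{equation}
and is zero otherwise.
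\end{prop}

\begin{proof}
On $x+p^{j+1}\ZZ_p$ the polynomial $f'$ is constant modulo $p^{j+1}$, so it has valuation $j$ at every point of this class or at none.
We may therefore assume that $f'(x)=p^ju$ with $u$ a unit.
By equation~\eqref{eq:taylor},
\[
f(x+p^{j+1}T)=f(x)+p^{2j+1}\bigl(uT+p\,g(T)\bigr)
\]
for some $g\in\ZZ_p[T]$.
If $p^{2j+1}\nmid f(x)$, this has no root in $\ZZ_p$.
If $f(x)=p^{2j+1}w$ with $w\in\ZZ_p$, its roots are those of $w+uT+p\,g(T)$.
The last polynomial has degree one modulo $p$, so by Hensel's lemma it has exactly one root in $\ZZ_p$.
\end{proof}

\section{Polynomials with many roots}
\label{sec:tail}

For the rest of the paper $f$ is the random polynomial of Theorem~\ref{thm:main}.
The next bound comes from a standard conditioning argument, usually credited to Odlyzko \cite{Odl88}.
Divisibility arguments are used for a similar purpose in \cite[Section~7]{Shm21}, for the roots in $p\ZZ_p$, and in \cite{She26a}.

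\begin{prop}\label{prop:tail}
For every integer $m\ge1$,
\[
\Pr\bigl(C_{\ZZ_p}(f)\ge pm\bigr)\le p\,e^{-\tau m}.
\]
\end{prop}

\begin{proof}
We may assume that $m<n$, as otherwise the event is empty.
Among $pm$ distinct roots, some $\alpha_1,\dots,\alpha_m$ have the same residue $r\in\FF_p$.
The monic polynomial $\prod_i(X-\alpha_i)$ divides $f$ in $\ZZ_p[X]$, so in $\FF_p[X]$ we have
\[
\xi_0+\dots+\xi_{m-1}X^{m-1}\equiv-(\xi_mX^m+\dots+X^n)\pmod{(X-r)^m}.
\]
The left side has degree less than $m$.
Hence, given $r$ and $\xi_m,\dots,\xi_{n-1}$, this congruence determines $\xi_0,\dots,\xi_{m-1}$ modulo $p$.
By independence and condition~\eqref{eq:balanced}, it holds with probability at most $(1-\tau)^m\le e^{-\tau m}$.
Now sum over the $p$ values of $r$.
\end{proof}

\section{The distribution of \texorpdfstring{$(f(x),f'(x))$}{(f(x),f'(x))} modulo powers of \texorpdfstring{$p$}{p}}
\label{sec:pair}

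Let $q>1$ be a power of $p$.

\begin{prop}\label{prop:pair}
Let $n\ge2$.
For every $x\in\ZZ_p^\times$ and every $S\subseteq(\ZZ/q\ZZ)^2$,
\[
\left|\Pr\bigl((f(x),f'(x))\bmod q\in S\bigr)-\frac{\#S}{q^2}\right|\le q^2e^{-\tau n/q^2}.
\]
\end{prop}

We use the Fourier method for random walks, as in \cite{CDG87, BV19, Shm21}.
Fix a primitive $q$-th root of unity $\zeta\in\CC$; exponents of $\zeta$ are read modulo $q$.
The estimate for a single coefficient is well known, cf.\ \cite[Lemma~2.2]{Woo19} and \cite[Section~4]{Shm21}.

\begin{lem}\label{lem:step}
If $c\in\ZZ/q\ZZ$ is non-zero, then $|\Ex[\zeta^{c\xi_i}]|\le e^{-4\tau/q^2}$ for all $i<n$.
\end{lem}

\begin{proof}
Let $\xi_i'$ be an independent copy of $\xi_i$.
By condition~\eqref{eq:balanced}, the difference $\xi_i-\xi_i'$ is a unit with probability at least $\tau$.
In that event $\zeta^{c(\xi_i-\xi_i')}\ne1$, so its real part is at most $\cos(2\pi/q)=1-2\sin^2(\pi/q)\le1-8/q^2$.
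Thus
\[
|\Ex[\zeta^{c\xi_i}]|^2=\Ex\bigl[\operatorname{Re}\zeta^{c(\xi_i-\xi_i')}\bigr]\le1-8\tau/q^2\le e^{-8\tau/q^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
We compute in $\ZZ/q\ZZ$.
For $(a,b)\ne(0,0)$, write
\[
af(x)+bf'(x)=c_n+\sum_{i=0}^{n-1}c_i\xi_i,\qquad c_i=ax^i+ibx^{i-1}.
\]
These coefficients satisfy
\begin{equation}\label{eq:consecutive}
c_{i+1}-xc_i=bx^i.
\end{equation}
Since $x$ is a unit, $c_i=c_{i+1}=0$ would force $b=0$ and then $a=0$.
So at least $\lfloor n/2\rfloor\ge n/4$ of $c_0,\dots,c_{n-1}$ are non-zero, and independence and Lemma~\ref{lem:step} give
\[
\bigl|\Ex[\zeta^{af(x)+bf'(x)}]\bigr|\le e^{-\tau n/q^2}.
\]
By orthogonality of characters,
\[
\Pr\bigl((f(x),f'(x))\equiv(s,t)\bmod q\bigr)=\frac1{q^2}\sum_{a,b\in\ZZ/q\ZZ}\zeta^{-as-bt}\,\Ex[\zeta^{af(x)+bf'(x)}].
\]
The term $a=b=0$ contributes $1/q^2$, and the others together contribute at most $e^{-\tau n/q^2}$ in absolute value.
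Summing over $(s,t)\in S$ gives the claim.
\end{proof}

\section{Proof of the main theorem}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=\lceil 2\tau^{-1}\log n\rceil$, and let $k$ be the largest integer for which $q=p^{2k}$ is at most $\sqrt{n/m}$.
We take $n$ large enough that $k\ge1$.
The error in Proposition~\ref{prop:pair} is then at most $ne^{-\tau m}\le1/n$.
Also $p^k/n\le1/q$, because $p^kq\le q^2\le n$.

Let $N_j$ be the number of unit roots $\alpha$ of $f$ with $v(f'(\alpha))=j$.
Let $R$ be the number of those with $v(f'(\alpha))\ge k$, which include the multiple ones.
Then
\begin{equation}\label{eq:types}
C_{\ZZ_p^\times}(f)=N_0+\dots+N_{k-1}+R.
\end{equation}

We begin with $N_j$ for $j<k$.
By Proposition~\ref{prop:count}, it is the number of integers $1\le x\le p^{j+1}$ prime to $p$ that satisfy condition~\eqref{eq:criterion}.
There are $(p-1)p^j$ integers to test.
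The condition depends only on $(f(x),f'(x))\bmod q$, and the proportion of pairs in $(\ZZ/q\ZZ)^2$ that satisfy it is $p^{-2j-1}\cdot(p-1)p^{-j-1}$.
So Proposition~\ref{prop:pair} gives
\begin{equation}\label{eq:main-term}
\begin{aligned}
\sum_{j=0}^{k-1}\Ex[N_j]
&=\sum_{j=0}^{k-1}(p-1)p^j\left(\frac{p-1}{p^{3j+2}}+O\Bigl(\frac1n\Bigr)\right)\\
&=\frac{p-1}{p+1}\bigl(1-p^{-2k}\bigr)+O\Bigl(\frac{p^k}{n}\Bigr)
=\frac{p-1}{p+1}+O\Bigl(\frac1q\Bigr).
\end{aligned}
\end{equation}

Next, suppose that $R$ counts a root $\alpha$, and let $1\le x\le p^k$ be the integer congruent to $\alpha$ modulo $p^k$.
Then $p\nmid x$, and expanding around $\alpha$ as in equation~\eqref{eq:taylor} gives
\begin{equation}\label{eq:degenerate}
f(x)\equiv f'(\alpha)(x-\alpha)\equiv0\pmod{p^{2k}},\qquad f'(x)\equiv f'(\alpha)\equiv0\pmod{p^k}.
\end{equation}
These congruences confine $(f(x),f'(x))\bmod q$ to a proportion $p^{-3k}$ of all pairs.
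By Proposition~\ref{prop:pair} and a union bound over $x$,
\[
\Pr(R>0)\le p^k\Bigl(p^{-3k}+\frac1n\Bigr)\le\frac2q.
\]
Since $R\le C_{\ZZ_p}(f)\le n$, Proposition~\ref{prop:tail} now yields
\begin{equation}\label{eq:remainder}
\Ex[R]\le pm\,\Pr(R>0)+n\,\Pr\bigl(C_{\ZZ_p}(f)\ge pm\bigr)\le\frac{2pm}{q}+\frac pn.
\end{equation}

Equations~\eqref{eq:types}, \eqref{eq:main-term} and~\eqref{eq:remainder} show that
\[
\Ex[C_{\ZZ_p^\times}(f)]=\frac{p-1}{p+1}+O\Bigl(\frac mq\Bigr).
\]
The maximality of $k$ gives $q>p^{-2}\sqrt{n/m}$, so $m/q=O(n^{-1/2}\log^{3/2}n)$.
The theorem follows from equation~\eqref{eq:split}.
\end{proof}

\end{document}
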